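\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\mcG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\title[Twist operators and R\'enyi entropies]{Universal construction for twist operators, and conformal field theories determined by their second R\'enyi entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper treats the second R\'enyi entropies of a two-dimensional conformal field theory as an evaluation of closed diagrams and applies the universal construction to it. The evaluation sees only hyperelliptic curves. Nevertheless, for a compact unitary theory with no conserved currents of spin one, none of spin two besides the stress tensor, and central charges outside $(0,1)$, it is shown to leave at most two possibilities for the theory. Outside an explicit degenerate class it determines the theory up to isomorphism. This covers all such chiral theories and all theories with these central charges whose chiral algebras are Virasoro. The paper ends with a three-replica version that applies to every theory without currents of spin one.
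\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper recovers a two-dimensional conformal field theory from the purity of its vacuum state, provided that the theory has no extra conserved currents of low spin. The strategy comes from the work of Im, Khovanov and Ostrik on pseudocharacters~\cite{IKO}. An evaluation of closed diagrams generates state spaces through the universal construction~\cite{BHMV}. If the evaluation is known on all closed diagrams, it is a character, and a character determines a semisimple representation. The difficulty here is that the evaluation is given on very few closed diagrams.

Let $A$ be a union of spacelike separated intervals and $\rho_A$ the restriction of the vacuum state to $A$. The R\'enyi entropies of $A$ are the numbers $(1-n)^{-1}\log\tr\rho_A^n$. By the replica trick, $\tr\rho_A^n$ is a partition function on an $n$-fold cyclic cover of the sphere, branched at the endpoints of $A$. Headrick, Lawrence and Roberts~\cite{HLR} raised the question of how far these entropies distinguish one theory from another. For $n=2$ the covers are hyperelliptic curves, which have $2g-1$ of the $3g-3$ moduli in genus $g$.

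Write $F_{h,\bar h}$ for the space of fields of weight $(h,\bar h)$ in a theory $F$, and $T,\bar T$ for the components of its stress tensor. Our hypothesis is
\begin{equation}\label{eq_U}
F_{1,0}=F_{0,1}=0,\qquad F_{2,0}=\C T,\qquad F_{0,2}=\C\bar T,\qquad c,\bar c\notin(0,1).
\end{equation}
Currents of higher spin are allowed, and neither rationality nor modular invariance is assumed. Theorem~\ref{thm_main} says that at most one other compact unitary theory shares the second R\'enyi entropies of $F$. There is no other one unless $F$ is \emph{exceptional} in the sense of Definition~\ref{def_exc}. Chiral theories are never exceptional. Neither are theories in which one chiral algebra is generated by the stress tensor. For all these theories the case $n=2$ therefore determines every operator product coefficient and every higher R\'enyi entropy.

We do not answer the question of~\cite{HLR} for all theories. Without \eqref{eq_U} the second entropies can fail to determine the theory (Remark~\ref{rm_lattice}), and we do not know whether all $n$ together always suffice.

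\vspace{0.07in}

The argument has three stages:
\begin{itemize}
\item Sections~\ref{sec_cft} and~\ref{sec_univ} set up twist operators, the universal construction for them, and reconstruction from closed networks.
\item Section~\ref{sec_sheets} shows that the twist operators generate the difference of the stress tensors of the two sheets, up to a sign.
\item Section~\ref{sec_main} analyzes this sign and proves the theorem.
\end{itemize}

Section~\ref{subsec_vir} contains the main computation. Colliding branch points produce the square of the field $M=T\otimes\one-\one\otimes T$, and this square turns out to generate all products $M(y)M(y')$. Insertions of $M$ deform the two sheets in opposite directions. Thus hyperelliptic curves of large genus carry information about non-hyperelliptic curves of smaller genus.

\vspace{0.07in}

It is known that the second entropy of two intervals gives the torus partition function, and hence the spectrum, and that short-interval expansions give certain sums of products of operator product coefficients; see~\cite{H,CCT,CMM}. Friedan and Shenker~\cite{FS} conjectured that the partition functions on \emph{all} surfaces determine a theory. McNamara and Wang~\cite{MW} proved this for unitary theories without gravitational anomaly, and the chiral case is studied in~\cite{GV,CC}. Our Proposition~\ref{prop_networks} is a version of that principle, included for completeness. The new step is the passage from hyperelliptic curves to all closed networks. We know of no earlier reconstruction theorem from R\'enyi entropies for a general class of theories.

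The use of degenerating curves of higher genus to reach transverse directions goes back to Codogni and Shepherd-Barron~\cite{CSB,SB}, who applied it to theta series. Generators of the flip-invariant part of the tensor square of the Virasoro vertex algebra were studied by Milas, Penn and Sadowski~\cite{MPS}. We prove directly the generation statement that we need.

\section{Conformal field theories and twist operators}\label{sec_cft}

\subsection{Genus zero data}

Weights are pairs $\alpha=(h,\bar h)$, with spin $s(\alpha)=h-\bar h$. We abbreviate $z^\alpha=z^h\bar z^{\bar h}$. By a \emph{theory} we mean a compact unitary bosonic conformal field theory on the sphere. This is a space $F=\bigoplus_\alpha F_\alpha$ with the following standard structures.

\vspace{0.05in}

{\bf I.} {\it Spectrum and unitarity.} The weights have $h,\bar h\geq0$ and integer spin. The space $F_0$ is spanned by the vacuum $\one$, and the span of all $F_\alpha$ with $h+\bar h$ below a given bound is finite-dimensional. Two commuting Virasoro algebras $L_n,\bar L_n$ act with central charges $c,\bar c$. The operators $L_0,\bar L_0$ give the grading, and $L_n\one=\bar L_n\one=0$ for $n\ge-1$. They preserve a graded real form $F_\R\ni\one$. There is a symmetric bilinear form, positive definite on $F_\R$, with $(\one,\one)=1$, for which $L_n,\bar L_n$ are adjoint to $L_{-n},\bar L_{-n}$.

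\vspace{0.05in}

{\bf II.} {\it Correlators.} The functions $\langle u_1(z_1)\cdots u_m(z_m)\rangle$ of distinct points of $\C$ are multilinear, symmetric and real-analytic. Insertions of $\one$ can be omitted, $\langle u(z)\rangle=(\one,u)$, and $L_{-1},\bar L_{-1}$ act as $\partial_z,\partial_{\bar z}$. For $u_i\in F_\R$, conjugating all the points conjugates the correlator. Correlators \emph{cluster}: when one group of points is translated to infinity, the correlator tends to the product of the correlators of the two groups.

\vspace{0.05in}

{\bf III.} {\it Operator products.} There are bilinear products $*_\gamma:F\times F\to F_\gamma$ preserving $F_\R$. For $u\in F_\alpha$, $v\in F_\beta$, any other insertions $X$ and small $z\ne0$, there is an absolutely convergent expansion
\begin{equation}\label{eq_ope}
\langle u(y+z)\,v(y)\,X\rangle=\sum_\gamma z^{\gamma-\alpha-\beta}\,\langle (u*_\gamma v)(y)\,X\rangle .
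\end{equation}
The vertex operators $Y(u,z)v=\sum_\gamma z^{\gamma-\alpha-\beta}u*_\gamma v$ are M\"obius covariant and satisfy
\begin{align}
Y(u,z)v&=e^{zL_{-1}+\bar z\bar L_{-1}}Y(v,-z)u,\label{eq_skew}\\
(Y(u,1)v,v')&=(-1)^{s(\alpha)}\bigl(v,Y(e^{L_1+\bar L_1}u,1)v'\bigr).\label{eq_inv}
\end{align}

{\bf IV.} {\it Chiral algebras.} The spaces $W=\bigoplus_kF_{k,0}$ and $\bar W=\bigoplus_kF_{0,k}$ are vertex operator algebras with conformal vectors $T=L_{-2}\one$ and $\bar T=\bar L_{-2}\one$. They act on $F$ through $Y$ by commuting fields, and $L_n,\bar L_n$ are the modes of $T,\bar T$. Multiplication $\mu:\bar W\otimes W\to F$ preserves the bilinear forms and the correlators. Its image is denoted $W\bar W$, and $Y(w\bar w,z)=Y(w,z)Y(\bar w,z)$.

\vspace{0.05in}

An \emph{isomorphism} is a graded isometry that preserves real forms, correlators, $T$ and $\bar T$. Tensor products of theories are theories. A simple unitary vertex operator algebra~\cite{CKLW} is a theory with $\bar c=0$, called \emph{chiral}. For an algebraic treatment of the non-chiral case see~\cite{AMT}.

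Let $Q_\alpha=F_\alpha\cap\ker L_1\cap\ker\bar L_1$ be the space of quasi-primary fields. By unitarity, $F$ is the orthogonal sum of the modules generated by $L_{-1},\bar L_{-1}$ from orthogonal bases of the $Q_\alpha$. Each such module, with its form, depends only on $\alpha$. For $u,v\in Q_\alpha$,
\begin{equation}\label{eq_two}
u*_0v=(-1)^{s(\alpha)}(u,v)\one,\qquad \langle u(z)v(0)\rangle=(-1)^{s(\alpha)}(u,v)z^{-2\alpha}.
\end{equation}

\subsection{Twist operators and R\'enyi entropies}

Put $H=F\otimes F$. The two factors are called \emph{sheets}, and their Virasoro operators are $L_n^{(j)},\bar L_n^{(j)}$, $j=1,2$. On $H$ we write $L_n=L_n^{(1)}+L_n^{(2)}$, and similarly $\bar L_n$. Let $C_\alpha\in H_{2\alpha}$ be the sum of $e\otimes e$ over a real orthonormal basis of $F_\alpha$.

The double cover branched at $x\pm2\eps$ is the $t$-sphere, with $z=x+\eps(t+t^{-1})$. In the coordinates $t,t^{-1}$ its two-point amplitude is $\sum_\alpha C_\alpha$. Changing to the coordinate $(z-x)^{-1}$ at both points gives the usual short-interval expansion of a pair of twist fields~\cite{H,CCT}:
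\begin{equation}\label{eq_twist}
\Sigma(\eps)=\sum_\beta\eps^\beta S_\beta,\qquad
\sum_\beta S_\beta=R\bar R\sum_\alpha C_\alpha,\qquad
R=\exp\Bigl(\sum_{n\geq1}r_nL_{-2n}\Bigr).
\end{equation}
Here $S_\beta\in H_\beta$, and $\bar R$ is built in the same way from the $\bar L_n$. The rational numbers $r_n$ describe the coordinate change $t\mapsto t/(1+t^2)$. We use only that they do not depend on the theory and that $r_1=1$.

For $A$ the union of the intervals $[x_i-2\eps_i,x_i+2\eps_i]$, the replica trick gives, up to a cutoff-dependent constant for each interval,
\[
\tr\rho_A^2=\prod_i\eps_i^{-c/8}\bar\eps_i^{-\bar c/8}\;\bigl\langle\Sigma(\eps_1)(x_1)\cdots\Sigma(\eps_m)(x_m)\bigr\rangle .
\]
We take this series as the definition of the left side.

\begin{definition}
Theories $F,F'$ have the \emph{same second R\'enyi entropies} if their central charges agree and
\[
\langle S_{\beta_1}(x_1)\cdots S_{\beta_m}(x_m)\rangle=\langle S'_{\beta_1}(x_1)\cdots S'_{\beta_m}(x_m)\rangle
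\]
for all $m$, all weights $\beta_i$ and all distinct $x_i\in\C$.
\end{definition}

Throughout, primes mark objects attached to $F'$.

\begin{remark}
In Lorentzian signature, barred and unbarred variables become independent light-cone coordinates, so the intervals may be boosted. For non-chiral theories this matters, since intervals on one time slice cannot tell a theory from its mirror image.
\end{remark}

\section{Universal construction and closed networks}\label{sec_univ}

\subsection{Matchings}

The correlators of the $S_\beta$ form an evaluation. By \eqref{eq_ope} it extends to iterated products of the $S_\beta$. The state space of the universal construction is the span of these formal products modulo the kernel of the evaluation. To compare its realizations in two theories we use the following language.

\begin{definition}
A \emph{matching} is a graded subspace $\mcG\subset H\oplus H'$ such that
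\[
\langle u_1(z_1)\cdots u_m(z_m)\rangle=\langle u'_1(z_1)\cdots u'_m(z_m)\rangle
\]
whenever all $(u_i,u_i')\in\mcG$. It is \emph{closed} if it contains $(\one,\one)$ and is stable under all $*_\gamma$, applied componentwise. We write $u\sim u'$ for $(u,u')\in\mcG$.
\end{definition}

\begin{lemma}\label{lem_close}
Every matching generates a closed matching. If a closed matching matches the stress tensors of $H$ and $H'$, then it is stable under $L_n,\bar L_n$, and $u\sim u'$ implies $(u,u)=(u',u')$.
\end{lemma}

\begin{proof}
The coefficients in \eqref{eq_ope} are determined by the left side. Hence, if $u\sim u'$ and $v\sim v'$, induction on the number of insertions shows that $(u*_\gamma v,\,u'*_\gamma v')$ can be adjoined to the matching. The operators $L_n,\bar L_n$ are products with the stress tensor. Finally, \eqref{eq_inv} gives $(u,u)=(-1)^{s(\alpha)}\langle (e^{L_1+\bar L_1}u)*_0u\rangle$ for $u$ of weight $\alpha$.
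\end{proof}

\subsection{Closed networks determine the theory}

Choose a real orthonormal basis $\{e_i\}$ of $Q_\alpha$ and put
\[
\Omega_\alpha=\sum_ie_i\otimes e_i\in H,\qquad \kappa_{\alpha,\gamma}=\sum_ie_i*_\gamma e_i\in F_\gamma .
\]
We call the $\kappa_{\alpha,\gamma}$ \emph{Casimir vectors}. A \emph{closed network} is a product of correlators of quasi-primary fields in which each argument is equal to $T$ or $\bar T$, or is paired with another argument through some $\Omega_\alpha$. The values of closed networks make up the character of the theory.

\begin{prop}\label{prop_networks}
Suppose that $F,F'$ have the same central charges, and that all correlators of the vectors $T,\bar T,\kappa_{\alpha,\gamma}$ agree with their primed versions. Then $F\cong F'$.
\end{prop}

\begin{proof}
Consider a network with a single correlator. Expand it by \eqref{eq_ope} in the differences of paired points. The coefficients are correlators of $T,\bar T$ and Casimir vectors, so the two theories agree on an open set of configurations. By analyticity they agree everywhere. By clustering, any closed network is a limit of networks with a single correlator. Thus all closed networks agree.

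By \eqref{eq_two}, $\dim Q_\alpha=(-1)^{s(\alpha)}\langle\kappa_{\alpha,0}\rangle$. We may therefore identify the Euclidean spaces $E_\alpha=Q_\alpha\cap F_\R$ and $E'_\alpha$. Consider the family of real tensors on these spaces consisting of $T$, $\bar T$, and the real and imaginary parts of all correlators at all configurations of points. The conjugate of a correlator is again a correlator. So every full contraction of these tensors is a linear combination of closed networks, multiplied by powers of $(T,T)=c/2$ and $(\bar T,\bar T)=\bar c/2$. It takes the same value in both theories.

Let $G=\prod_\alpha O(E_\alpha)$. By the first fundamental theorem for orthogonal groups~\cite{Weyl}, the $G$-invariant polynomials of finitely many tensors are spanned by their full contractions. Invariant polynomials separate the orbits of a compact group on a real vector space. Hence, for each finite subfamily, the set of $\phi\in G$ carrying its tensors to their primed versions is closed and nonempty. (Compare~\cite{Sch}.) Since $G$ is compact, one $\phi$ works for the whole family. Extend $\phi$ to $F$ so that it commutes with $L_{-1},\bar L_{-1}$. Correlators of descendants are derivatives of correlators of quasi-primaries, so the extension is an isomorphism.
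\end{proof}

\section{Separating the two sheets}\label{sec_sheets}

From now on, until Section~\ref{subsec_three}, $F$ satisfies \eqref{eq_U} and $F'$ is an arbitrary theory with the same second R\'enyi entropies. Let $\mcG$ be the closed matching generated by the pairs $(S_\beta,S'_\beta)$. Put
\[
M_n=L_n^{(1)}-L_n^{(2)},\qquad M=M_{-2}\one,
\]
and define $\bar M_n,\bar M$ similarly. If $c=0$, then unitarity forces $L_n=0$ and $M=0$, and there is nothing to prove about $M$ below. The same holds for $\bar M$ if $\bar c=0$.

\subsection{The lowest terms of the twist operator}

\begin{lemma}\label{lem_low}
The theory $F'$ satisfies \eqref{eq_U}. The matching $\mcG$ matches the stress tensors of $H$ and $H'$, and
\[
C_\alpha\sim C'_\alpha,\qquad M_{-2}^2\one\sim M_{-2}^2\one,\qquad \bar M_{-2}^2\one\sim\bar M_{-2}^2\one .
\]
\end{lemma}

\begin{proof}
In any theory $S_{(2,0)}=L_{-2}\one+C_{(1,0)}$. The two summands are orthogonal and quasi-primary, so the two-point function of $S_{(2,0)}$ is $(c+\dim F_{1,0})z^{-4}$. Hence $F'_{1,0}=0$ and $L_{-2}\one\sim L_{-2}\one$. The same applies to the antiholomorphic side. By Lemma~\ref{lem_close} we can apply $(R\bar R)^{-1}$ to \eqref{eq_twist}, one weight at a time, and obtain $C_\alpha\sim C'_\alpha$.

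In both theories $C_{(2,0)}$ is now quasi-primary, with two-point function $(\dim F_{2,0})z^{-8}$. Hence $F'_{2,0}=\C T'$. For $c\ne0$ we get $C_{(2,0)}=\frac2c\,T\otimes T$ in both theories, and
\[
M_{-2}^2\one=L_{-2}^2\one-4\,T\otimes T.
\]
The argument for $\bar M$ is identical.
\end{proof}

\subsection{A computation with two Virasoro algebras}\label{subsec_vir}

Let $U$ be the tensor square of the universal Virasoro vertex algebra of central charge $c$. It maps to both $H$ and $H'$. In $U$,
\[
[M_m,L_n]=(m-n)M_{m+n},\qquad [M_m,M_n]=(m-n)L_{m+n}+\tfrac c6(m^3-m)\delta_{m+n,0}.
\]
Write $v_{a,b}=M_{-a}M_{-b}\one$. Let $U^0\subset U$ be the vertex subalgebra generated by $L_{-2}\one$ and $v_{2,2}$.

\begin{prop}\label{prop_vir}
If $c\geq1$, then $v_{a,b}\in U^0$ for all integers $a,b$.
\end{prop}

\begin{proof}
Write $\equiv$ for congruence modulo $U^0$. The commutation relations give $v_{a,b}\equiv v_{b,a}$, and $v_{a,b}=0$ for $b\leq1$. So we may take $a,b\ge2$ and argue by induction on $n=a+b$. The case $n=4$ holds by definition.

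Suppose the claim is known below $n$. Applying $L_{-1}$ to $v_{a,b}$ with $a+b=n-1$ gives $(a-1)v_{a+1,b}+(b-1)v_{a,b+1}\equiv0$. Therefore
\begin{equation}\label{eq_binom}
v_{j,n-j}\equiv(-1)^j\binom{n-4}{j-2}\,x,\qquad x:=v_{2,n-2},\qquad 2\le j\le n-2 .
\end{equation}
If $n$ is odd, the case $j=n-2$ gives $x\equiv-x$, and we are done.

Let $n\geq6$ be even and put $a=n-4$. Then $v_{a+2,2}\equiv x$ and $v_{4,a}\equiv\binom a2x$. The mode of $v_{2,2}$ that raises weights by two is
\[
D=M_{-1}^2+2\sum_{r\geq0}M_{-2-r}M_r ,
\]
and $Dv_{a,2}\in U^0$ by induction. We compute this vector. For $r\geq-1$,
\begin{align}\label{eq_Mr}
M_rv_{a,2}={}&(r+a)L_{r-a}M_{-2}\one+(r+2)M_{-a}L_{r-2}\one\\
&+\tfrac c6(r^3-r)\bigl(\delta_{r,a}M_{-2}+\delta_{r,2}M_{-a}\bigr)\one .\notag
\end{align}
By induction, $L_{-t}v_{i,j}\equiv0$ when $t\geq1$ and $i+j+t=n$. So we may commute any $L_{-t}$ to the far left and then discard that term.

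Apply $M_{-2-r}$ to the three terms of \eqref{eq_Mr}, for $r\geq0$.
\begin{itemize}
\item The first term gives $(r+a)(a-2r-2)x$ for $r<a$, gives $4ax$ for $r=a$, and vanishes for $r>a$. Here $\sum_{r=0}^{a-1}(r+a)(a-2r-2)=-\frac16a(a^2+9a-4)$.
\item The second term gives $2(2-a)x$ for $r=0$ and vanishes for $r>0$.
\item The third term gives, in total, $\frac c6(a^3-a)x+c\,v_{4,a}\equiv\frac c6a(a-1)(a+4)x$.
\end{itemize}
For $r=-1$ we find
\begin{align*}
M_{-1}^2v_{a,2}&=(a-1)M_{-1}L_{-1-a}M_{-2}\one+M_{-1}M_{-a}L_{-3}\one\\
&\equiv a(a-1)x+2v_{4,a}+(3-a)v_{1,a+3}\ \equiv\ 2a(a-1)x .
\end{align*}
Adding these contributions gives
\begin{equation}\label{eq_coeff}
Dv_{a,2}\equiv\frac{a+4}3\,\bigl((c-1)\,a(a-1)+6\bigr)\,x .
\end{equation}
The coefficient is positive for $c\ge1$. Hence $x\equiv0$, and \eqref{eq_binom} completes the induction.
\end{proof}

\begin{remark}
The coefficient in \eqref{eq_coeff} vanishes exactly at $c=1-6/(a(a-1))$. For even $a\geq4$ these values form every other term of the unitary discrete series, starting with $c=1/2$. This is the only reason for the condition on central charges in \eqref{eq_U}.
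\end{remark}

\subsection{Adjoining the stress tensors of the sheets}

Each product $M*_\gamma M$ is one of the vectors $v_{a,2}$. Lemma~\ref{lem_low} and Proposition~\ref{prop_vir} thus give
\begin{equation}\label{eq_MM}
M*_\gamma M\sim M'*_\gamma M',\qquad \bar M*_\gamma\bar M\sim\bar M'*_\gamma\bar M'
\end{equation}
for all $\gamma$.

\begin{prop}\label{prop_sign}
For some sign $\eta=\pm1$, the subspace spanned by $\mcG$, $(M,\eta M')$ and $(\bar M,\bar M')$ is a matching.
\end{prop}

\begin{proof}
Let $f$ be the value of a correlator in $H$ containing $p$ copies of $M$, $q$ copies of $\bar M$, and first components of elements of $\mcG$. Let $f'$ be the corresponding value in $H'$.

The flip of the two sheets fixes every $S_\beta$, so it fixes both components of every element of $\mcG$. It changes the signs of $M$ and $\bar M$. Hence $f=f'=0$ when $p+q$ is odd.

Suppose that $p,q$ are even. Expand two copies of $M$, or two copies of $\bar M$, by \eqref{eq_ope}. Equation \eqref{eq_MM}, induction on $p+q$ and analyticity give $f=f'$.

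Finally, take two values $f_1,f_2$, each with $p,q$ odd. By clustering, $f_1f_2$ is a limit of correlators with even $p$ and $q$. Therefore $f_1f_2=f_1'f_2'$. Taking $f_1=f_2$ shows that $f_1'=\pm f_1$. If all these values vanish, put $\eta=1$. Otherwise choose $f_1\neq0$ and put $\eta=f_1'/f_1$. Then $f_2'=\eta f_2$ for every $f_2$.
\end{proof}

Replace $\mcG$ by the closure of the matching in Proposition~\ref{prop_sign}. It is stable under the pairs of operators
\begin{equation}\label{eq_pairs}
\bigl(L_n^{(j)},L_n^{(\pi j)}\bigr),\qquad\bigl(\bar L_n^{(j)},\bar L_n^{(j)}\bigr),
\end{equation}
where $\pi$ is the identity if $\eta=1$ and the transposition if $\eta=-1$.

\section{Theories with the same R\'enyi entropies}\label{sec_main}

\subsection{Projections to the sheets}

Decomposing $F$ into modules generated by quasi-primaries gives
\[
C_\alpha=\Omega_\alpha+\sum_{(m,\bar m)\neq(0,0)}\nu_{\alpha,m,\bar m}\bigl(L_{-1}^{(1)}L_{-1}^{(2)}\bigr)^m\bigl(\bar L_{-1}^{(1)}\bar L_{-1}^{(2)}\bigr)^{\bar m}\,\Omega_{\alpha-(m,\bar m)},
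\]
with constants $\nu$ that do not depend on the theory. The operators here are symmetric in the sheets. So \eqref{eq_pairs} and induction on $h+\bar h$ give $\Omega_\alpha\sim\Omega_\alpha'$, for either $\pi$. It follows that the vectors
\[
K_{\alpha,\gamma}:=\Omega_\alpha*_\gamma\Omega_\alpha=\sum_{i,j}\ \sum_{\gamma_1+\gamma_2=\gamma}(e_i*_{\gamma_1}e_j)\otimes(e_i*_{\gamma_2}e_j)
\]
are matched with their primed versions.

Two components of $K_{\alpha,\gamma}$ will be needed. The first lies in $F\otimes\one$, the joint kernel of $L_0^{(2)}$ and $\bar L_0^{(2)}$. By \eqref{eq_two} it equals $(-1)^{s(\alpha)}\kappa_{\alpha,\gamma}\otimes\one$. The second lies in $\bar W\otimes W$, the joint kernel of $L_0^{(1)}$ and $\bar L_0^{(2)}$. Denote it by $\Xi_{\alpha,\gamma}$. On the finite-dimensional space $H_\gamma\oplus H'_\gamma$, projections onto such kernels are polynomials in the pairs \eqref{eq_pairs}. Hence they preserve $\mcG$.

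Let $P$ be the orthogonal projection of $F$ onto $W\bar W$. Let $J$ be the orthogonal involution of $W\bar W$ that multiplies $(L_{-1}^mw)\bar u$ by $(-1)^k$, for $w\in Q_{(k,0)}$ and $\bar u\in\bar W$.

\begin{lemma}\label{lem_xi}
In any theory, $\mu(\Xi_{\alpha,\gamma})=(-1)^{s(\alpha)}JP\kappa_{\alpha,\gamma}$.
\end{lemma}

\begin{proof}
For a quasi-primary $O$ of weight $\gamma$, let $O_0$ be the weight-preserving part of $Y(O,1)$. Let $A_O$ be the matrix with entries $(e_i,O_0e_j)$. Equations \eqref{eq_skew} and \eqref{eq_inv} give
\begin{equation}\label{eq_A}
A_O^{\,t}=(-1)^{s(\gamma)}A_O,\qquad (O,e_i*_\gamma e_j)=(-1)^{s(\alpha)}(A_O)_{ij}.
\end{equation}

Take $w\in Q_{(k,0)}$ and $\bar w\in Q_{(0,\bar k)}$. Then $(w\bar w)_0=w_0\bar w_0$. The vector $\bar w_0e_j$ is killed by $L_1$, so it is the sum of an element of $Q_\alpha$ and an element of $\bar L_{-1}F$. The operator $w_0$ preserves $\bar L_{-1}F$, which is orthogonal to $Q_\alpha$. Therefore $A_{w\bar w}=A_wA_{\bar w}$. With $\gamma=(k,\bar k)$, equation \eqref{eq_A} now yields
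\begin{align}
(\kappa_{\alpha,\gamma},w\bar w)&=(-1)^{s(\alpha)}\,\tr(A_wA_{\bar w}),\label{eq_trace}\\
(\Xi_{\alpha,\gamma},\bar w\otimes w)&=\tr(A_w^{\,t}A_{\bar w})=(-1)^k\,\tr(A_wA_{\bar w}).\notag
\end{align}
So the two sides of the lemma pair equally with $w\bar w$.

By M\"obius covariance, $L_1(e_i*_{\gamma+(1,0)}e_j)=h\,e_i*_\gamma e_j$ for $\gamma=(h,\bar h)$, and likewise for $\bar L_1$. Replacing $w,\bar w$ by $L_{-1}^mw,\bar L_{-1}^{\bar m}\bar w$ therefore multiplies both pairings by the same factor. These descendants span $W$ and $\bar W$.
\end{proof}

\begin{definition}\label{def_exc}
A theory is \emph{exceptional} if all its Casimir vectors lie in $W\bar W$ and at least one of them is not fixed by $J$.
\end{definition}

Thus a single nonzero Casimir vector of non-integer weight $h$ makes a theory non-exceptional. Here is another sufficient condition.

\begin{lemma}\label{lem_nonexc}
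If $W$ is generated by $T$, or $\bar W$ is generated by $\bar T$, then $F$ is not exceptional. In particular, chiral theories are not exceptional.
\end{lemma}

\begin{proof}
By \eqref{eq_trace} it is enough to show that $\tr(A_wA_{\bar w})=0$ for odd $k$. If $\bar k$ is even, this follows by transposing. So assume that $k,\bar k$ are both odd and, by symmetry, that $W$ is generated by $T$. Decompose $F$ orthogonally as a sum of spaces $L(c,h)\otimes N_h$, where $L(c,h)$ is an irreducible Virasoro module and $\bar W$ acts on $N_h$. On the corresponding summand of $Q_\alpha$ we have $A_w=B\otimes1$ and $A_{\bar w}=1\otimes\bar B$. The operator $B$ is antisymmetric by \eqref{eq_A}, so $\tr(B)\,\tr(\bar B)=0$.
\end{proof}

\subsection{The two values of the sign}\label{subsec_cases}

We can now compare the Casimir vectors of $F$ and $F'$.

\vspace{0.05in}

{\bf I.} {\it The case $\eta=1$.} Projecting $K_{\alpha,\gamma}\sim K'_{\alpha,\gamma}$ to the first sheet gives $\kappa_{\alpha,\gamma}\otimes\one\sim\kappa'_{\alpha,\gamma}\otimes\one$. Also $T\otimes\one\sim T'\otimes\one$ and $\bar T\otimes\one\sim\bar T'\otimes\one$. Proposition~\ref{prop_networks} gives $F\cong F'$.

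\vspace{0.05in}

{\bf II.} {\it The case $\eta=-1$.} By \eqref{eq_pairs}, the projection to $F\otimes\one$ in one theory corresponds to the projection to $\bar W\otimes W$ in the other. Omitting the subscripts and writing $s=s(\alpha)$, we get
\begin{equation}\label{eq_swap}
\Xi\sim(-1)^s\kappa'\otimes\one,\qquad(-1)^s\kappa\otimes\one\sim\Xi' .
\end{equation}
All these vectors are real. Lemmas~\ref{lem_close} and~\ref{lem_xi} give
\[
\|\kappa'\|=\|\Xi\|=\|P\kappa\|\leq\|\kappa\|=\|\Xi'\|=\|P'\kappa'\|\leq\|\kappa'\| .
\]
Equality holds throughout, so every Casimir vector of $F$ lies in $W\bar W$.

In this case $\one\otimes T\sim T'\otimes\one$ and $\bar T\otimes\one\sim\bar T'\otimes\one$. Since $\mu$ preserves correlators, \eqref{eq_swap} and Lemma~\ref{lem_xi} show that the correlators of $T',\bar T',\kappa'_{\alpha,\gamma}$ in $F'$ equal those of $T,\bar T,J\kappa_{\alpha,\gamma}$ in $F$. If $F$ is not exceptional, then $J\kappa_{\alpha,\gamma}=\kappa_{\alpha,\gamma}$, and Proposition~\ref{prop_networks} gives $F\cong F'$. If $F$ is exceptional, the same proposition shows that any two theories $F'$ falling under this case are isomorphic to each other.

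\vspace{0.07in}

The two cases together prove the main result.

\begin{theorem}\label{thm_main}
Let $F$ be a compact unitary conformal field theory satisfying \eqref{eq_U}. If $F$ is not exceptional, then every compact unitary theory with the same second R\'enyi entropies is isomorphic to $F$. If $F$ is exceptional, at most one other isomorphism class has these entropies.
\end{theorem}

\begin{corollary}
The following theories are determined, among all compact unitary theories, by their second R\'enyi entropies:
\begin{enumerate}
\item every theory with $c,\bar c\geq1$ whose holomorphic and antiholomorphic fields are all Virasoro descendants of the vacuum;
\item every simple unitary vertex operator algebra $V$ with $c\geq1$, $V_1=0$ and $\dim V_2=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
These theories satisfy \eqref{eq_U}, and Lemma~\ref{lem_nonexc} applies.
\end{proof}

\begin{remark}\label{rm_lattice}
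Some restriction on currents is necessary. The partition function of a holomorphic lattice theory is its theta series times a factor depending only on the rank. Poor~\cite{Poor} proved that the theta series of $E_8\oplus E_8$ and $D_{16}^+$ agree on hyperelliptic Jacobians of every genus. The two non-isomorphic theories with $c=16$ built from these lattices thus have the same second R\'enyi entropies.
\end{remark}

\subsection{Three replicas}\label{subsec_three}

In $F^{\otimes3}$ let $S_\beta^{(jk)}$ be the vector $S_\beta$ placed on sheets $j$ and $k$. The correlators of these vectors are the expansion coefficients of partition functions on three-sheeted covers of the sphere with simple branching. They go beyond R\'enyi entropies, since different intervals may carry different transpositions.

\begin{prop}
Let $F$ be any theory with $F_{1,0}=F_{0,1}=0$. If $F'$ has the same central charges and the same correlators of all the $S_\beta^{(jk)}$, then $F'\cong F$.
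\end{prop}

\begin{proof}
Use matchings between $F^{\otimes3}$ and $F'^{\otimes3}$. As in Lemma~\ref{lem_low}, $F'$ has no currents of spin one. The sums $T_j+T_k$ of the stress tensors of two sheets are therefore matched, as are the vectors $C_\alpha$ on sheets $1$ and $2$. Since
\[
2T_1=(T_1+T_2)+(T_1+T_3)-(T_2+T_3),
\]
and similarly for the other sheets, each $T_j$ is matched with $T_j'$. The same holds for each $\bar T_j$. Thus \eqref{eq_pairs} holds with $\pi$ the identity, and Case~{\bf I} of Section~\ref{subsec_cases} applies.
\end{proof}

This covers the moonshine module, which has many fields of spin two. It is an analogue of Shepherd-Barron's theorem~\cite{SB} that no nonzero stable Siegel modular form vanishes on the trigonal locus in every genus.

For cyclic covers two questions remain. We do not know whether the second isomorphism class in Theorem~\ref{thm_main} ever occurs. We also do not know whether the higher R\'enyi entropies can separate $T\otimes T$ from the other terms of $C_{(2,0)}$. That would be the first step towards removing the condition on fields of spin two.

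\end{document}
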